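# Optimal Emission and Absorption at a Target Frequency for Driven Two-Level Systems in Dynamic Environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pulse sequences can hold part of the spectrum of a spectrally diffusing emitter at a chosen frequency. We find the largest part that any coherent open-loop control can hold there. Let $\Gamma$ be the decay rate, $p$ the mean excited population and $\kappa$ the half-width of a Lorentzian filter at the target frequency. For broad detuning noise, static or time dependent, we prove that the transmitted photon flux cannot exceed the maximum of $\Gamma q(\kappa+\Gamma-2\Gamma q)/(\kappa+\Gamma+2\kappa q)$ over $q\le p$. The direct absorption obeys the same bound. A train of $\pi$ pulses about a tilted axis attains it. Periodic and Uhrig sequences of $\pi_x$ pulses maximize the flux if and only if $\kappa/\Gamma\ge(1+\sqrt5)/2$. For a filter matched to the natural linewidth, the tilted sequence delivers 21% more photons while the emitter radiates one third fewer. The weight of one half in the central line can be exceeded, but no protocol delivers more than $\Gamma/4$ photons per unit time to that line.

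## I. Introduction

Photon-mediated operations between solid-state qubits require emitters that radiate at a common frequency. Fluctuating charges and strain move the optical transition by many natural linewidths, so that only a small part of the light is usable.

Fotso, Feiguin, Awschalom and Dobrovitski showed that periodic $\pi_x$ pulses move about half of the emission to the carrier frequency, whatever the detuning [1]. The absorption spectrum was treated in Ref. [2]. Fotso then compared the Uhrig, $\pi_x\pi_y$ and $\pi_z$ sequences numerically and found that the first two also give lines that depend little on the detuning [3]. Later work covered two-photon interference [4], time-dependent noise [5] and collective emission [6]. A recent experiment on a nitrogen-vacancy center refocused about half of the absorption [7]. Related sequences protect part of the coupling of a qubit to a cavity [8].

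Each of these studies examines particular sequences. To our knowledge, the best performance over all sequences has not been determined. Average Hamiltonian theory [9] does not settle the question, because a general control need not be periodic or fast compared with the detuning.

In this paper we solve the optimization problem for long-time spectra in the limit of broad noise. The answer is governed by

$$\Phi(p)=\frac{p\,(\kappa+\Gamma-2\Gamma p)}{\kappa+\Gamma+2\kappa p}.\tag{1}$$

Theorem 1 is the upper bound. It covers pulses of any shape, area, phase and timing, continuous driving and frequency modulation. Theorem 2 gives a pulse sequence that attains the bound. Theorem 3 is a nearly optimal bound with an explicit correction for finite broadening. The optimal lineshape turns out to be a familiar one, the central component of Mollow's spectrum for a strong detuned field [10]. Our main contribution is the proof that no control does better.

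Section II defines the model. Section III develops the analytical tools, Sec. IV contains the results, and Sec. V concludes.

## II. Modeling the driven emitter and its environment

We use the master equation of Ref. [3] with a general drive. In the frame rotating at the target frequency,

$$\dot\rho=-\tfrac i2[\mathbf w\cdot\boldsymbol\sigma,\rho]+\Gamma\left(\sigma_-\rho\sigma_+-\tfrac12\{\sigma_+\sigma_-,\rho\}\right),\qquad \mathbf w=\boldsymbol\Omega(t)+\Delta(t)\hat{\mathbf z}.\tag{2}$$

The control $\boldsymbol\Omega(t)\in\mathbb R^3$ and the random detuning $\Delta(t)$ are locally integrable. The control may also contain instantaneous rotations, finitely many in any finite time. It is open loop, meaning independent of the noise and of the emitted light. The initial state is arbitrary. With $\rho=(1+\mathbf r\cdot\boldsymbol\sigma)/2$,

$$\dot{\mathbf r}=\mathbf w\times\mathbf r-\tfrac\Gamma2(\mathbf r+r_z\hat{\mathbf z})-\Gamma\hat{\mathbf z}.\tag{3}$$

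The emission spectrum is

$$P(\omega)=2\,\mathrm{Re}\int_0^T\!dt\int_0^{T-t}\!d\theta\,\langle\sigma_+(t+\theta)\sigma_-(t)\rangle e^{-i\omega\theta}.\tag{4}$$

The direct absorption $P'(\omega)$ has the two operators in the opposite order, and the net absorption is $P'-P$ [3]. We measure the weight at the target frequency by

$$F=\frac1T\,\mathbb E\int\frac{d\omega}{2\pi}\,\frac{\kappa^2}{\kappa^2+\omega^2}\,P(\omega),\tag{5}$$

where $\mathbb E$ averages over the noise. The same expression with $P'$ defines $F'$. Centering the filter at $\omega=0$ loses no generality, since a change of rotating frame only changes the control.

An overbar denotes the average over both $[0,T]$ and the noise, and $p=\overline{\rho_{ee}}$. The total photon flux is $\Gamma p$ and the transmitted flux is $\Gamma F$. All results refer to $T\to\infty$, along any sequence for which the averages converge. Time derivatives of bounded quantities then average to zero.

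We say that the noise has **width** $W$ if the following holds on every time interval of length $1/(\kappa+\Gamma)$: replacing the path $\Delta(\cdot)$ by $\Delta(\cdot)+\delta$ changes the probability of any event by at most $|\delta|/W$. The usual models have this property.

- A static detuning with a unimodal density $f$ has $W=1/\max f$. Adding any independent noise preserves this width.
- Ornstein–Uhlenbeck noise with standard deviation $\sigma$ and correlation time $\tau_c$ has $W=\sqrt{2\pi}\,\sigma\,[1+1/(2(\kappa+\Gamma)\tau_c)]^{-1/2}$. Indeed, on an interval of length $t$ the shift has squared Cameron–Martin norm $\delta^2(1+t/2\tau_c)/\sigma^2$, and a Gaussian shift of norm $d$ changes probabilities by at most $d/\sqrt{2\pi}$.

Broad noise means $W/(\kappa+\Gamma)\to\infty$.

## III. Analytical methods

In the derivations we set $\kappa=1$ and write

$$\gamma=\Gamma/\kappa,\qquad \beta=\gamma/2,\qquad \alpha=1+\beta,\qquad a=1+\gamma .$$

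### A. Time-local form of the filtered spectra

Let $\Lambda(t',t)$ be the propagator of Eq. (2), and write $2\sigma_-=\boldsymbol\epsilon\cdot\boldsymbol\sigma$ with $\boldsymbol\epsilon=(1,-i,0)$. Define $\mathbf y(t)\in\mathbb C^3$ and $v(t)\in\mathbb C$ by

$$O(t)=\int_t^T e^{-(t'-t)}\Lambda^\dagger(t',t)[\sigma_-]\,dt'=\tfrac12(\mathbf y\cdot\boldsymbol\sigma-\gamma v).$$

Every solution $\rho$ of Eq. (2) satisfies $\frac d{dt}\mathrm{Tr}(O\rho)=\mathrm{Tr}[(O-\sigma_-)\rho]$. Comparison with Eq. (3) gives

$$\dot{\mathbf y}=\mathbf w\times\mathbf y+\alpha\mathbf y+\beta y_z\hat{\mathbf z}-\boldsymbol\epsilon,\qquad \dot v=v-y_z.\tag{6}$$

Both variables vanish at $t=T$. Integrating backward gives $|\mathbf y|,|v|\le\sqrt2/\alpha$.

By the quantum regression theorem, $F=\mathrm{Re}\,\overline{\mathrm{Tr}(\rho O^\dagger\sigma_-)}$ and $F'=\mathrm{Re}\,\overline{\mathrm{Tr}(\rho\sigma_-O^\dagger)}$. Multiplying out the Pauli matrices,

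$$4F,\ 4F'=\mathrm{Re}\;\overline{\mathbf y^*\!\cdot\boldsymbol\epsilon\pm i(\mathbf y^*\times\boldsymbol\epsilon)\cdot\mathbf r-\gamma v^*\boldsymbol\epsilon\cdot\mathbf r},\tag{7}$$

with the upper sign for $F$.

Neither the control nor the noise changes the length of a vector. Averaging the derivatives of $|\mathbf y|^2$, $|v|^2$ and $|\mathbf r|^2$ therefore gives three relations that hold for every protocol:

$$\mathrm{Re}\,\overline{\mathbf y^*\!\cdot\boldsymbol\epsilon}=\alpha\overline{|\mathbf y|^2}+\beta\overline{|y_z|^2},\qquad \overline{|v|^2}=\mathrm{Re}\,\overline{v^*y_z},\qquad \overline{|\mathbf r|^2}+\overline{(1+r_z)^2}=1.\tag{8}$$

Since $\overline{1+r_z}=2p$, the Cauchy–Schwarz inequality yields

$$\overline{|v|^2}\le\overline{|y_z|^2},\qquad \overline{|\mathbf r|^2}\le1-4p^2,\qquad p\le\tfrac12.\tag{9}$$

### B. The averaged rotation in a broad environment

On a time window $J$, let $R(t)\in SO(3)$ be the rotation generated by $\mathbf w$ from the start of the window. For an interval $I\subseteq J$, let $M_I$ be the time average of $R$ over $I$. Write $\|M\|_1$ for the sum of the singular values $s_1\ge s_2\ge s_3$ of $M$, and define

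$$X(M)=\max\{\|M\|_1-1,\,0\}.$$

The function $X$ is convex and lies in $[0,2]$ on averages of rotations. The condition $X=0$ says that the corresponding unital qubit channel is entanglement breaking [11]. The next lemma shows that broad noise enforces this condition under any control.

**Lemma 1.** *Suppose that the noise has width $W$, that $J$ has length $T_0\le1/(\kappa+\Gamma)$, and that $L$ is a positive integer with $L^L\le WT_0$. Then $\mathbb E\,X(M_J)\le18/\sqrt L$.*

*Proof.* Let $[\mathbf h]$ denote the matrix of the map $\mathbf h\times$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Frobenius norm.

*Step 1: two matrix inequalities.* Every rotation has trace at least $-1$. Applied to $R\,\mathrm{diag}(-1,-1,1)$, this gives $R_{11}+R_{22}-R_{33}\le1$. An average $M$ of rotations can be brought to the form $\mathrm{diag}(s_1,s_2,\pm s_3)$ by proper rotations on both sides. Hence $s_1+s_2-s_3\le1$, and so $X(M)\le2s_3(M)$.

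Let $N$ be a second average of rotations and put $\mathbf h=M^{\mathsf T}\hat{\mathbf z}$. We claim that

$$X(MN)\le2\,\|[\mathbf h]N\|.\tag{10}$$

Put $\nu=X(M)/2$, so that $\nu\le s_3(M)\le|\mathbf h|$. If $\nu=0$, then $\|MN\|_1\le1$. Otherwise write $M=\nu Q+M'$, where $Q$ is the orthogonal polar factor of $M$. Then $\|M'\|_1=1-\nu$, and

$$\|MN\|_1\le1-\nu+\nu\|N\|_1\le1+2\nu s_3(N).$$

Equation (10) follows because $\|[\mathbf h]N\|\ge|\mathbf h|\,s_3(N)$.

*Step 2: shifting the detuning.* Fix a noise path, and let a superscript $\delta$ refer to the path $\Delta+\delta$ with $\delta>0$. The matrix $V=R^{\mathsf T}R^\delta$ is continuous across pulses and obeys

$$\dot V=\delta\,[R^{\mathsf T}\hat{\mathbf z}]\,V.\tag{11}$$

Divide an interval $I$ of length $\ell$ into $L$ equal parts $I'$. Let $d_I$ be the mean of $\|M_{I'}-M_I\|_2$ over these parts. Let $N$ be the average of $V$ over $I$, and put $\mathbf h=M_I^{\mathsf T}\hat{\mathbf z}$.

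On each part, $V$ differs from its midpoint value by at most $\delta\ell/4L$ on average. Also $\|R-M_I\|\le2$. The averages over $I$ of $(R-M_I)V$ and of $[(R-M_I)^{\mathsf T}\hat{\mathbf z}]V$ thus have norm at most $\eta=d_I+\delta\ell/2L$.

The first of these bounds says that $\|M_I^\delta-M_IN\|\le\eta$. The second, together with the integral of Eq. (11) over $I$, gives $\|[\mathbf h]N\|\le\eta+2/(\delta\ell)$. Choose $\delta=\sqrt L/\ell$. By Eq. (10) and $\|\cdot\|_1\le3\|\cdot\|$,

$$X(M_I^\delta)\le5\eta+\frac4{\delta\ell}\le5d_I+\frac7{\sqrt L}.\tag{12}$$

*Step 3: averaging over time scales.* This step is the standard martingale energy-increment argument. For $k=0,\dots,L$, divide $J$ into $L^k$ equal intervals. Let $E_k\in[0,3]$ be the mean of $\|M_I\|_2^2$ over them, and let $d_k$ be the mean of $d_I$. Since $M_I$ is the mean of the $M_{I'}$, we have $d_k^2\le E_{k+1}-E_k$. Therefore $L^{-1}\sum_{k<L}d_k\le\sqrt{3/L}$.

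With $\delta_k=L^{k+1/2}/T_0$, convexity of $X$ and Eq. (12) give, for every path,

$$\frac1L\sum_{k<L}X(M_J^{\delta_k})\le\frac{5\sqrt3+7}{\sqrt L}\le\frac{16}{\sqrt L}.$$

Each of these shifts satisfies $\delta_k\le W/\sqrt L$. By the definition of $W$, it changes $\mathbb E\,X(M_J)$ by at most $2/\sqrt L$. ∎

### C. Balance of co-rotating and counter-rotating components

Put $y_\pm=y_x\pm iy_y$. When the noise has a static part, a direct estimate is available.

**Lemma 2.** *Let $\Delta(t)=\Delta_0+\xi(t)$, where $\Delta_0$ is independent of $\xi$ and has a density $f\le f_{\max}$. Then*

$$\overline{|y_-|^2}\ge|\overline{y_+}|^2-8\pi f_{\max}/\alpha .$$

*Proof.* Fix $\xi$ and let the indices 1 and 2 refer to two values $\Delta_1,\Delta_2$ of $\Delta_0$. With $\mathbf b=\alpha\mathbf y+\beta y_z\hat{\mathbf z}-\boldsymbol\epsilon$, Eq. (6) gives

$$\frac d{dt}(\mathbf y_1^*\!\cdot\mathbf y_2)=\frac i2(\Delta_2-\Delta_1)(y_{1+}^*y_{2+}-y_{1-}^*y_{2-})+\mathbf b_1^*\!\cdot\mathbf y_2+\mathbf y_1^*\!\cdot\mathbf b_2 .$$

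The control has dropped out. Multiply by $f(\Delta_1)f(\Delta_2)\,k(\Delta_2-\Delta_1)$, where $k(x)=x/(x^2+\eta^2)$, and integrate over both detunings.

The Fourier transform of $k$ has modulus at most $\pi$. Each term containing $\mathbf b$ is therefore bounded by $\pi f_{\max}(\mathbb E_0|\mathbf y|^2\,\mathbb E_0|\mathbf b|^2)^{1/2}$, where $\mathbb E_0$ averages over $\Delta_0$. For the same reason, the left side is the derivative of a quantity that is bounded uniformly in $\eta$. Average over time and $\xi$, let $\eta\to0$, and then let $T\to\infty$. The result is

$$\overline{|\mathbb E_0y_+|^2}-\overline{|\mathbb E_0y_-|^2}\le4\pi f_{\max}\left(\overline{|\mathbf y|^2}\;\overline{|\mathbf b|^2}\right)^{1/2}.$$

By Eq. (8), $\overline{|\mathbf b|^2}=2-\alpha^2\overline{|\mathbf y|^2}+\beta^2\overline{|y_z|^2}\le2$. Since $|\mathbf y|^2\le2/\alpha^2$, Jensen's inequality completes the proof. ∎

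## IV. Results

The function (1) has derivative $\Phi'(p)=a^3/(a+2p)^2-\gamma$. It is concave, and its maximum on $[0,\tfrac12]$ lies at

$$p_*=\min\left\{\tfrac12,\ \tfrac a2\left(\sqrt{a/\gamma}-1\right)\right\}.$$

### A. Arbitrary control sequences

**Theorem 1.** *Let the noise have width $W$, and let $L$ be a positive integer with $L^{L+1}\le W/(\kappa+\Gamma)$. Every control with mean excited population $p$ satisfies*

$$F,\ F'\le\Phi(\min\{p,p_*\})+\frac{c_0}{\sqrt L},\tag{13}$$

*where $c_0$ is an absolute constant. The error therefore vanishes for broad noise, uniformly in the control and in $\kappa/\Gamma$.*

We add multiples of the relations (8) to Eq. (7), as in the auxiliary-function method for time averages [12]. The resulting expression is then bounded with Lemma 1.

*Proof. Step 1: multipliers.* Put $q=\min\{p,p_*\}$ and define

$$A=1+\gamma(1-2q),\quad D=a+2q,\quad B=\frac{aA}{D^2},\quad C=\gamma(D-A),\quad K=aA-\beta D,$$

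$$Y_0=\frac{4q}D,\qquad Z_0=1-2q,\qquad\lambda=\frac{2KY_0}D+2BZ_0 .$$

Then $1\le A\le a\le D\le a+1$. Moreover $\Phi(q)=qA/D$ and $\Phi'(q)=(aA-2\gamma qD)/D^2\ge0$. We will use

$$0\le K\le\alpha A,\qquad4\alpha AB\ge1.\tag{14}$$

For $q\ge\frac14$, the inequality $K\ge0$ follows from $\Phi'(q)\ge0$. For $q\le\frac14$ we have $A\ge\alpha$ and $D\le a+\frac12$, so $K\ge a-\beta/2>0$. The upper bound follows from $K=\alpha A-\beta(D-A)$. Finally, $4\alpha AB=2a(a+1)A^2/D^2\ge2a/(a+1)\ge1$. In particular, $C$ and $\lambda$ are nonnegative.

For a real $3\times3$ matrix $M$, put $\mathbf u=M^{\mathsf T}\boldsymbol\epsilon$ and $\mathbf h=M^{\mathsf T}\hat{\mathbf z}$, and define

$$\begin{aligned}G(\mathbf y,v,\mathbf r;M)={}&\mathrm{Re}\left[(1+A)\,\mathbf y^*\!\cdot\mathbf u\pm i(\mathbf y^*\times\mathbf u)\cdot\mathbf r-\gamma v^*\mathbf u\cdot\mathbf r+Cv^*\mathbf h\cdot\mathbf y\right]\\&-\lambda\,\mathbf h\cdot\mathbf r-\alpha A|\mathbf y|^2-(\beta A+C)|v|^2-B|\mathbf r|^2 .\end{aligned}$$

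Equations (7)–(9) imply

$$4F,\ 4F'\le\overline{G(\mathbf y,v,\mathbf r;\mathbb 1)}-\lambda(1-2p)+B(1-4p^2).\tag{15}$$

*Step 2: a pointwise bound.* We claim that $\|M\|_1\le1$ implies, for all $\mathbf y$, $v$ and $\mathbf r$,

$$G\le G_0:=\alpha AY_0^2+\frac{2K}DY_0Z_0+BZ_0^2.\tag{16}$$

The function $G$ is affine in $M$. The ball $\|M\|_1\le1$ is the convex hull of the matrices $\mathbf m\mathbf n^{\mathsf T}$ with real unit vectors $\mathbf m$ and $\mathbf n$, so it suffices to treat these. For them, $\mathbf u$ and $\mathbf h$ are both multiples of $\mathbf n$. Their lengths $s$ and $c$ satisfy $s^2+c^2=1$. Let $y_\parallel,r_\parallel$ and $y_\perp,r_\perp$ be the moduli of the components along and perpendicular to $\mathbf n$.

The perpendicular components contribute at most

$$y_\perp r_\perp-\alpha Ay_\perp^2-Br_\perp^2,$$

which is nonpositive by Eq. (14). Since $\beta A+C=\beta D+\beta(D-A)$, the terms containing $v$ contribute at most

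$$\beta\left(2|v|sr_\parallel-D|v|^2\right)+\beta(D-A)\left(2|v|cy_\parallel-|v|^2\right)\le\frac{\beta s^2r_\parallel^2}D+\beta(D-A)c^2y_\parallel^2 .$$

Put $Y=sy_\parallel$ and $Z=cr_\parallel$. Collecting terms and using $K\ge0$,

$$\begin{aligned}G&\le(1+A)Y+\lambda Z-\alpha AY^2-BZ^2-K\left(c^2y_\parallel^2+s^2r_\parallel^2/D^2\right)\\&\le(1+A)Y+\lambda Z-\alpha AY^2-BZ^2-2KYZ/D.\end{aligned}$$

The last expression is concave in $(Y,Z)$, because $K^2\le\alpha aA^2$. Its $Z$ derivative vanishes at $(Y_0,Z_0)$ by the definition of $\lambda$. Its $Y$ derivative vanishes there because

$$2\alpha ADY_0+2KZ_0=2AD-\gamma D(1-2q)=(1+A)D.$$

Its maximum is thus its value at $(Y_0,Z_0)$, which is $G_0$.

*Step 3: time averaging.* Divide the time axis into windows of length $T_0=1/(aL)$. In each window pass to the toggling frame, $\tilde{\mathbf y}=R^{\mathsf T}\mathbf y$ and $\tilde{\mathbf r}=R^{\mathsf T}\mathbf r$. Then

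$$G(\mathbf y,v,\mathbf r;\mathbb 1)=G(\tilde{\mathbf y},v,\tilde{\mathbf r};R).$$

By Eqs. (3) and (6), the variables $\alpha\tilde{\mathbf y}$, $\alpha v$ and $\tilde{\mathbf r}$ are bounded by $\sqrt2$ and change at a rate $O(a)$, whatever $\mathbf w$ is. Written in these variables, $G$ has coefficients bounded by an absolute constant, since $a\le2\alpha$, $B\le1$, $C\le a^2$ and $\lambda\le6$.

Freezing the variables at the start of a window therefore costs $O(aT_0)=O(1/L)$. The average over the window then replaces $R$ by $M_J$. If $\|M_J\|_1>1$, rescaling $M_J$ to unit norm costs $O(X(M_J))$. Lemma 1 applies because $WT_0\ge L^L$, and Eq. (16) gives

$$\overline G\le G_0+O(L^{-1/2}).$$

*Step 4: evaluation.* Direct substitution gives

$$G_0-\lambda Z_0+B(1-4q^2)=\alpha AY_0^2+4Bq(1-2q)=4\Phi(q),\qquad\lambda-4Bq=2\Phi'(q).$$

Equation (15) becomes

$$F,\ F'\le\Phi(q)+\Phi'(q)(p-q)-B(p-q)^2+O(L^{-1/2}).$$

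Either $p=q$, or $q=p_*<p\le\frac12$ and $\Phi'(q)=0$. Equation (13) follows in both cases. ∎

### B. Tilted $\pi$ pulse sequence

Consider $\pi$ rotations about $\mathbf n=(\cos\chi,0,\sin\chi)$, repeated at intervals $\tau$. Such a rotation equals a $\pi_x$ pulse followed at once by a pulse of area $2\chi$ about $-y$. The sequence thus needs only pulses at the carrier frequency.

**Theorem 2.** *Let $\Delta(t)$ be stationary and mean-square continuous, with finite variance. As $\tau\to0$, the tilted sequence gives*

$$p\to p_\chi=\frac{\cos^2\chi}{2(1+\sin^2\chi)},\qquad F,\ F'\to\Phi(p_\chi).$$

Since $p_\chi$ covers $[0,\frac12]$, the leading term of Eq. (13) is the exact optimum among controls whose total flux is at most $\Gamma p$.

*Proof.* Write $s=\cos\chi$ and $c=\sin\chi$. A pulse preserves $r_n=\mathbf n\cdot\mathbf r$, $y_n=\mathbf n\cdot\mathbf y$ and $v$. It reverses the perpendicular parts $\mathbf r_\perp$ and $\mathbf y_\perp$. Equations (3) and (6) give

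$$\begin{aligned}\dot r_n&=-\beta(1+c^2)r_n-\gamma c+(\Delta\,\mathbf n\times\hat{\mathbf z}-\beta c\hat{\mathbf z})\cdot\mathbf r_\perp,\\ \dot y_n&=(\alpha+\beta c^2)y_n-s+(\Delta\,\mathbf n\times\hat{\mathbf z}+\beta c\hat{\mathbf z})\cdot\mathbf y_\perp,\\ \dot v&=v-cy_n-\hat{\mathbf z}\cdot\mathbf y_\perp .\end{aligned}$$

For $\mathbf x=\mathbf r$ or $\mathbf y$, the sum $\mathbf x_\perp(t)+\mathbf x_\perp(t+\tau)$ has root mean square $O(\tau)$. Also $\Delta(t+\tau)-\Delta(t)\to0$ in mean square. Both statements are uniform in $t$.

Solve the three equations by exponential integrating factors, and pair the times $t'$ and $t'+\tau$ in the integrals. The terms containing $\mathbf x_\perp$ then vanish in the mean as $\tau\to0$, and so does $\overline{\mathbf x_\perp}$. Apart from transients at the ends of $[0,T]$,

$$r_n\to-\frac{2c}{1+c^2},\qquad y_n\to\frac s{\alpha+\beta c^2},\qquad v\to cy_n .$$

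It follows that $2p\to1+cr_n=2p_\chi$ and $r_n^2\to1-4p_\chi^2$. Equation (9) then forces $\overline{|\mathbf r_\perp|^2}\to0$.

In Eq. (7), the remaining terms containing $\mathbf y_\perp$ are linear in it with constant limiting coefficients, so they average to zero. Hence $4F$ and $4F'$ tend to $sy_n(1-\gamma cr_n)$. This equals $4\Phi(p_\chi)$, because $s^2=4p_\chi/(1+2p_\chi)$ and $\alpha+\beta c^2=(a+2p_\chi)/(1+2p_\chi)$. ∎

The lineshape can be read from the identity

$$\Phi(p)=p(1-2p)+\frac{4p^3}{1+2p}\,\frac{\kappa}{\kappa+\Gamma/(1+2p)} .$$

It consists of an elastic line and a Lorentzian of half-width $\Gamma/(1+2p)$, as at the center of the detuned Mollow triplet [10]. Tilting the axis lets spontaneous decay polarize the emitter along $\mathbf n$. This produces the elastic line, which is absent at $\chi=0$.

### C. Finite broadening

The error in Theorem 1 decreases slowly, as $(\ln\ln x/\ln x)^{1/2}$ with $x=W/(\kappa+\Gamma)$. For the maximal emitted flux there is a bound with a much smaller error.

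**Theorem 3.** *Let the noise be as in Lemma 2, and put $\zeta=\sqrt{a(a+1)}$. Every control satisfies*

$$F\le\begin{cases}\dfrac{\kappa}{4\kappa+2\Gamma}+\pi\kappa f_{\max},&\zeta\le2,\\[2ex]\dfrac a{8(\zeta-1)}+\dfrac{\pi\zeta}2\kappa f_{\max},&\zeta\ge2.\end{cases}\tag{17}$$

*Proof.* Put $Y=\mathrm{Re}\,y_+$ and $x=1+r_z$. Written in components, Eq. (7) is

$$4F=\overline{Yx}-\mathrm{Re}\,\overline{(\gamma v+y_z)^*\boldsymbol\epsilon\cdot\mathbf r}.$$

Equations (8) and (9) give $\overline{|\gamma v+y_z|^2}\le a^2\overline{|y_z|^2}$ and $\overline{|\boldsymbol\epsilon\cdot\mathbf r|^2}=2\,\overline{x(1-x)}$. Hence, for any $\mu>0$,

$$4F\le\overline{Yx}+\mu a\overline{|y_z|^2}+\frac a{2\mu}\overline{x(1-x)} .$$

The first relation in Eq. (8) and Lemma 2 give

$$a\overline{|y_z|^2}=\overline Y-\frac\alpha2\left(\overline{|y_+|^2}+\overline{|y_-|^2}\right)\le\overline Y-\alpha\overline Y^2-\frac\alpha2\mathrm{Var}\,Y+4\pi f_{\max},$$

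where variances refer to the overbar average. After substitution, the fluctuations enter through

$$\mathrm{Cov}(Y,x)-\frac{\mu\alpha}2\mathrm{Var}\,Y-\frac a{2\mu}\mathrm{Var}\,x,$$

which is nonpositive because $a\alpha\ge1$. Maximizing over $\overline Y$ leaves

$$F\le\frac{(\bar x+\mu)^2+\zeta^2\bar x(1-\bar x)}{8\mu(a+1)}+\pi\mu f_{\max}.$$

For $\zeta\le2$ take $\mu=1$. The numerator is then at most $4-3(1-\bar x)^2\le4$. For $\zeta\ge2$ take $\mu=\zeta/2$. The maximum of the numerator over $\bar x$ is then $\zeta^3/[2(\zeta-1)]$. Restoring $\kappa$ gives Eq. (17). ∎

The first case covers all $\kappa\ge1.79\,\Gamma$, and its leading term is exactly the optimum. In the second case the leading term is $0.1522$ at $\kappa=\Gamma/2$, against the optimum $0.1515$. Both tend to $1/8$ for narrow filters.

### D. Comparison with earlier sequences

The statements in this subsection refer to the limit of broad noise.

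The periodic $\pi_x$ sequence is the case $\chi=0$ of Theorem 2 and gives $F=\kappa/(4\kappa+2\Gamma)$. A rapidly repeated Uhrig cycle [13] gives the same value. Its pulses also preserve the $x$ components, and the sign of the perpendicular components averages to zero over each cycle, so the same proof applies. The $\pi_x\pi_y$ and $\pi_z$ sequences of Ref. [3] obey Theorem 1 at whichever peak the filter is placed.

By Theorems 1 and 2, the optimum over all controls is

$$F_{\max}=\begin{cases}\dfrac\kappa{4\kappa+2\Gamma},&\kappa/\Gamma\ge\dfrac{1+\sqrt5}2,\\[2ex]\dfrac{\kappa+\Gamma}{2\left(\sqrt{\kappa+\Gamma}+\sqrt\Gamma\right)^2},&\kappa/\Gamma\le\dfrac{1+\sqrt5}2.\end{cases}\tag{18}$$

It is reached at $\sin^2\chi=(1-2p_*)/(1+2p_*)$. The threshold comes from $\Phi'(\frac12)=(1-\gamma-\gamma^2)/(2+\gamma)^2$. Above it, the periodic and Uhrig $\pi_x$ sequences are optimal. Below it, the tilted sequence is strictly better, as the following values of Eq. (18) show.

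| $\kappa/\Gamma$ | $F$ for periodic or Uhrig $\pi_x$ | $F_{\max}$ | $p_*$ | $\chi$ |
|---|---|---|---|---|
| $2$ | $0.200$ | $0.200$ | $0.500$ | $0^\circ$ |
| $1/2$ | $0.125$ | $0.152$ | $0.337$ | $26^\circ$ |
| $1/8$ | $0.050$ | $0.132$ | $0.273$ | $33^\circ$ |
| $\to0$ | $\to0$ | $0.125$ | $0.250$ | $35^\circ$ |

The results also explain the weight of one half reported in Refs. [1,5]. Since $\Phi(p)\le p/(1+2p)$, every control with $p>0$ obeys

$$\frac Fp+2F\le1,\qquad F\le\frac14.\tag{19}$$

The tilted sequence saturates the first inequality for $\kappa\gg\Gamma$, where the fraction of the light in the central line is $F/p=(1+\sin^2\chi)/2$. One half is thus the best fraction at the maximal flux $\Gamma/4$. Any fraction between one half and one is available at a lower flux. For example, $\chi=45^\circ$ places three quarters of the light in the line, at flux $\Gamma/8$.

Equation (19) does not depend on the Lorentzian shape of the filter. Any passband contained in $|\omega|\le\omega_c\ll W$ has transmission at most $(1+\omega_c^2/\kappa^2)$ times that in Eq. (5), and we may choose $\omega_c\ll\kappa\ll W$.

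## V. Conclusions

We have determined how much of the emission and direct absorption of a strongly broadened two-level emitter can be held at a target frequency by coherent driving. The optimum is known for every filter width and every limit on the total emission rate, and a one-parameter family of tilted $\pi$ pulse trains attains it. Ordinary $\pi_x$ trains maximize the flux through wide filters. They are not optimal for filters comparable to the natural linewidth, or when more than half of the light must fall in the line.

The results concern long-time average spectra under open-loop control with a frequency-independent radiative bath. They do not address photon statistics or the first few lifetimes after preparation, and we do not claim that the convergence rate in Theorem 1 is optimal. A sustained flux above $\Gamma/4$ in a narrow line requires a resource outside this model, such as feedback, a cavity or additional levels.
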